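\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\Sw}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Isomorphisms of $\SG$-algebras]{Isomorphisms of $\SG$-algebras\\ and Fourier integral operators\\ with inhomogeneous phase functions}
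\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all isomorphisms between the algebras of $\SG$-pseudodifferential operators of order zero on two asymptotically Euclidean, or closed, manifolds. The isomorphism is not assumed to be continuous or to respect orders or adjoints, and the symbols need not have homogeneous expansions. The isomorphisms turn out to be exactly the conjugations by invertible Fourier integral operators with inhomogeneous phase functions, a class which we define globally. Every isomorphism of the classical algebras has this form too, and the hypothesis on the order in the theorem of Duistermaat and Singer is redundant. As applications, we show that the global wave front set and the pair of orders are determined by the classical $\SG$-algebra, up to an exchange of the two orders which can occur only on contractible manifolds, and that the pair of orders is not determined by the general $\SG$-algebra.
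\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A linear equation $Au=f$ is often studied by replacing $A$ with a simpler operator
\begin{equation}\label{eq:conj}
\alpha(A)=FAF^{-1}.
\end{equation}
This is useful as long as the conjugation preserves the pseudodifferential calculus in which one works. By Egorov's theorem, invertible Fourier integral operators do so. Duistermaat and Singer \cite{DS76} proved a converse: on closed manifolds, an order-preserving isomorphism between the algebras of classical pseudodifferential operators has the form \eqref{eq:conj}, with $F$ a Fourier integral operator. Mathai and Melrose \cite{MM17} removed a topological hypothesis from that theorem and extended it to vector bundles. A semiclassical version is due to Christianson \cite{Chr08}.

On $\RR^d$, and on manifolds with ends, smoothness and decay are handled together by the $\SG$-calculus, or scattering calculus \cite{Par72,Sch87,Mel94,Cor95}. Its symbols satisfy
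\begin{equation}\label{eq:sg}
|\partial_x^\gamma\partial_\xi^\delta a(x,\xi)|\lesssim \jp x^{m-|\gamma|}\jp\xi^{\mu-|\delta|}.
\end{equation}
Fourier integral operators for these classes on $\RR^d$ go back to Coriasco \cite{Cor99}. Coriasco and Schulz \cite{CS13} studied tempered oscillatory integrals whose phase functions obey \eqref{eq:sg} but have no homogeneity, and proposed them as the local model for a global theory of Fourier integral operators on manifolds with ends. For classical phase functions, Lagrangian distributions on such manifolds were developed in \cite{CDS19}. Contini \cite{Con23} then obtained an analogue of the Duistermaat--Singer theorem for the order-preserving isomorphisms of the classical $\SG$-algebra.

The theorems of \cite{DS76,MM17,Con23} assume that the order is preserved, and they obtain the canonical transformation from homogeneous principal symbols. They therefore do not say what the symmetries of the algebra itself are, nor which global class of Fourier integral operators belongs to the symbols \eqref{eq:sg}. We answer both questions here.

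Let $\Psi^0(X)$ be the algebra of all $\SG$-operators of order $(0,0)$ on an asymptotically Euclidean manifold $X$. We allow $X$ to be closed, in which case this is H\"ormander's algebra of type $(1,0)$. Informally, the main result reads
\begin{equation}\label{eq:main}
\left\{\begin{array}{c}\text{algebra isomorphisms}\\ \Psi^0(X)\to\Psi^0(Y)\end{array}\right\}
=\left\{\begin{array}{c}\text{invertible Fourier}\\ \text{integral operators}\end{array}\right\}\Big/\,\CC^\times ;
\end{equation}
see Theorem \ref{thm:main} and Proposition \ref{pr:converse}. The operators on the right are associated with canonical transformations, defined near infinity in phase space, whose derivatives are bounded for the $\SG$-metric. Every such transformation can be quantized, and only an index can obstruct invertibility. Theorem \ref{thm:main} also covers the classical algebras, of order zero or of all integer orders. The only hypothesis on $\alpha$ is that it be linear, multiplicative and bijective. To our knowledge this is new already for closed manifolds.

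The classical and the general algebra behave differently with respect to the order $(m,\mu)$. An isomorphism of classical algebras transports the global wave front set, and it either preserves $(m,\mu)$ or, like the Fourier transform, exchanges $m$ and $\mu$. The exchange forces the manifolds to be contractible. In contrast, $\Psi^0(\RR^d)$ has an automorphism whose canonical transformation sends the points with $|x|=|\xi|=R$ to points with $|x|\asymp R^{5/4}$ and $|\xi|\asymp R^{3/4}$. A complete class of Fourier integral operators must thus allow the two scales to change, with only their product kept fixed.

Several tools in the proof are borrowed. The existence of some operator $F$ satisfying \eqref{eq:conj} is Eidelheit's argument \cite{Eid40}. The plan of finding a canonical transformation and then dividing $F$ by a quantization of it is that of \cite{DS76}. We also use Moser's deformation argument \cite{Mos65} and a crude form of Beals' commutator criterion \cite{Bea77}. Canonical transformations with derivatives bounded for a metric on $\RR^{2d}$, and Fourier integral operators associated with them, were introduced by Bony \cite{Bon94}.

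The new difficulty is to find the canonical transformation. General symbols have no boundary values from which it could be read off. Moreover, the symbol calculus alone does not force it to be real, as formal conjugation by $\exp\jp D^{1/2}$ shows. We exclude a complex transformation by proving that it would make wave packets grow faster than a tempered operator $F$ permits. We then construct the transformation by applying $\alpha$ to logarithmic coordinates on phase space.

We consider scalar operators only, and we do not compute the index mentioned above. For non-classical operators of all orders, our result covers the isomorphisms which map $\Psi^0(X)$ onto $\Psi^0(Y)$.

Section \ref{sec:prel} describes the phase space and the calculus, and contains some general lemmas. In Section \ref{sec:fio} we define the Fourier integral operators and show that the invertible ones induce isomorphisms. Section \ref{sec:main} proves the other half of \eqref{eq:main}, and Section \ref{sec:app} gives the applications.

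\section{Preliminaries}\label{sec:prel}

\subsection{The phase space of an asymptotically Euclidean manifold}
Throughout, $X$ and $Y$ are compact connected smooth manifolds whose boundaries may be empty, and $d=\dim X\ge1$. Let $\BB^d$ be the radial compactification of $\RR^d$, with $1/|x|$ defining its boundary. We cover $X$ by finitely many charts with values in $\BB^d$, so that the interior $X^\circ$ has charts with values in $\RR^d$. The choice $X=\BB^d$ gives Euclidean space.

Put $M=M_X=T^*X^\circ$. Radial compactification in both $x$ and $\xi$ produces a compact manifold with corners $\overline M$, see \cite{Mel94}. Its boundary $W=W_X$ is the wave front space. It is the union of the $e$-face $\{|x|=\infty\}$ and the $\psi$-face $\{|\xi|=\infty\}$. We fix defining functions $\rho_e\asymp\jp x^{-1}$ and $\rho_\psi\asymp\jp\xi^{-1}$ of these faces, with values in $[0,1]$ and with $\rho_e=1$ if $X$ is closed. We set
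\[
\lambda=\lambda_X=(\rho_e\rho_\psi)^{-1}.
\]
\emph{Near infinity} means outside a compact subset of $M$.

Choose a smooth embedding $\iota_0$ of $\overline M$ in a Euclidean space, and let $g$ be the metric induced on $M$ by the proper embedding
\begin{equation}\label{eq:iota}
\iota=\iota_X=(\iota_0,\log\rho_e,\log\rho_\psi)\colon M\to\RR^L .
\end{equation}
Near a point of $W$, complete the defining functions which vanish there to a coordinate system, and then replace them by their logarithms. In the resulting coordinates $g$ is equivalent to the Euclidean metric, and $d\iota$ is bounded with all its derivatives. This has the following consequences.
\begin{itemize}
\item The metric $g$ has bounded geometry. In the charts of $X$ it is equivalent to the $\SG$-metric $\jp x^{-2}dx^2+\jp\xi^{-2}d\xi^2$.
\item The function $\log\lambda$ is Lipschitz, and $\sum_\nu\lambda(z_\nu)^{-1}<\infty$ if the sequence $(z_\nu)$ has boundedly many points in each unit ball.
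\item Points whose images under $\iota$ are close are close for $g$. Hence $\iota(M)$ has a tubular neighbourhood of fixed width, whose nearest point projection $\pi$ has bounded derivatives of every positive order.
\end{itemize}

A function or tensor on $M$ belongs to $\SG^{m,\mu}$ if it and all its covariant derivatives are $O(\rho_e^{-m}\rho_\psi^{-\mu})$. For functions, this is \eqref{eq:sg}. The \emph{classical} symbols are those in $\rho_e^{-m}\rho_\psi^{-\mu}C^\infty(\overline M)$, with $m,\mu\in\ZZ$. We abbreviate
\[
S^k=\SG^{k,k},\qquad S^{k+}=\bigcap_{\varepsilon>0}S^{k+\varepsilon},
\]
and use the same notation for objects defined only near infinity. Thus $\iota\in S^{0+}$ and $d\iota\in S^0$. The symplectic form $\omega$ lies in $S^1$, and the Poisson tensor $\omega^{-1}$ lies in $S^{-1}$. We shall use several times that the symbols $e^{i\iota^j}\in S^0$ have differentials which span the cotangent spaces of $M$ uniformly, because $\sum_j|de^{i\iota^j}|^2=g$.

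\begin{lemma}\label{lem:interp}
If $a\in S^k$ for some $k$, and $a=O(\lambda^{m+\varepsilon})$ for all $\varepsilon>0$, then $a\in S^{m+}$.
\end{lemma}
\begin{proof}
On balls of a fixed radius, $\|a\|_{C^j}\lesssim\|a\|_{C^0}^{1-j/J}\|a\|_{C^J}^{j/J}$. Take $J$ large.
\end{proof}

\begin{lemma}\label{lem:forms}
The following statements hold for forms defined near infinity, after shrinking their domain if necessary.
\begin{enumerate}
\item An exact form in $S^{0+}$ has a primitive in $S^{0+}$.
\item A closed form is cohomologous to a form in $S^0$.
\item A function $u$ with $du\in S^{-1+}$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a smooth vector field $V$ on $\overline M$ with $V\rho_e=1$ near the $e$-face and $V\rho_\psi=1$ near the $\psi$-face. Let $\kappa_\tau$, $0\le\tau\le\delta$, be its flow, with $\delta$ small. For either defining function $\rho$ we have $\rho\circ\kappa_\tau=\rho+\tau$ near its face. Hence $d(\iota\circ\kappa_\tau)$ is bounded in $S^0$, uniformly in $\tau$, and $\lambda\circ\kappa_\tau\lesssim\lambda$. For a closed form $\eta$,
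\[
\eta=\kappa_\delta^*\eta-d\int_0^\delta\kappa_\tau^*(i_V\eta)\,d\tau .
\]
The map $\kappa_\delta$ sends a closed neighbourhood of $W$ into a compact subset of the domain of $\eta$. So it pulls every smooth form on that domain back to a form in $S^0$, which proves (2).

Write $V=\rho_e^{-1}V_e+\rho_\psi^{-1}V_\psi$ with $V_e,V_\psi\in S^0$. Since $\int_0^\delta(\rho+\tau)^{-1}d\tau\lesssim1+\log\lambda$, the integral above is in $S^{0+}$ if $\eta$ is. If moreover $\eta=d\vartheta$, then $\kappa_\delta^*\eta=d\kappa_\delta^*\vartheta$, and (1) follows. In (3) we have $|Vu|\circ\kappa_\tau\lesssim\tau^{-1/2}$, so $u-u\circ\kappa_\delta$ is bounded.
\end{proof}

\subsection{$\SG$-pseudodifferential operators}
Operators act on half-densities. We write $\Sw(X)$, $\Sw'(X)$ and $H^{s,t}(X)$ for the Schwartz space, its dual and the Sobolev space with weight $\jp x^s$ and $t$ derivatives. The norm of $H^{s,s}$ is $\|\cdot\|_s$. The Fr\'echet spaces of $\SG$-operators and of classical $\SG$-operators are $\Psi^{m,\mu}$ and $\Psi_\cl^{m,\mu}$. We put
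\[
\Psi^k=\Psi^{k,k},\quad\Psi^{k+}=\bigcap_{\varepsilon>0}\Psi^{k+\varepsilon},\quad\Psi=\bigcup_k\Psi^k,\quad\Psi^k_\cl=\Psi_\cl^{k,k},\quad\Psi_\cl=\bigcup_{k\in\ZZ}\Psi_\cl^k .
\]
An operator is \emph{smoothing} if it maps $\Sw'$ continuously to $\Sw$. On $X$ these operators form $\Psi^{-\infty}=\bigcap_k\Psi^k$. The sign $\equiv$ denotes equality modulo smoothing operators.

We recall the basic facts of the calculus \cite{Sch87,Mel94,Cor95}. Charts and a partition of unity give continuous linear maps $\Op\colon\SG^{m,\mu}\to\Psi^{m,\mu}$ and $\sigma\colon\Psi^{m,\mu}\to\SG^{m,\mu}$. They are inverse to each other modulo order $(m-1,\mu-1)$. They preserve classicality, and they can be chosen to match $1$ with $I$ and complex conjugates with adjoints. If $A\in\Psi^k$ and $B\in\Psi^l$, then
\begin{equation}\label{eq:calc}
\begin{aligned}
\sigma(AB)-\sigma(A)\sigma(B)&\in S^{k+l-1},\\
\sigma(i[A,B])-\{\sigma(A),\sigma(B)\}&\in S^{k+l-2},
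\end{aligned}
\end{equation}
and likewise for pairs of orders. Elliptic operators have parametrices. There are invertible operators $\Lambda_e\in\Psi^{1,0}_\cl$ and $\Lambda_\psi\in\Psi_\cl^{0,1}$, with classical inverses of the opposite orders. We put $\Lambda=\Lambda_e\Lambda_\psi$.

For $A\in\Psi$, let $\ord A=\inf\{k\in\RR: A\in\Psi^k\}$.

\begin{lemma}\label{lem:ord}
If $m=\ord A$ is finite and $\varepsilon>0$, then $|\sigma(A)|\ge\lambda^{m-\varepsilon}$ along a sequence tending to infinity. For all $A\in\Psi$ and $n\ge1$, we have $\ord A^n=n\ord A$.
\end{lemma}
\begin{proof}
If the first claim failed, Lemma \ref{lem:interp} would give $\sigma(A)\in S^{m-\varepsilon/2}$. Since $A-\Op\sigma(A)\in\Psi^{(m-1)+}$, this contradicts the definition of $m$. The second claim follows, because $\sigma(A^n)-\sigma(A)^n\in S^{(nm-1)+}$.
\end{proof}

An invertible element of $\Psi$ need not be elliptic of any order; operators of variable order are examples. It nevertheless acts trivially on principal symbols.

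\begin{lemma}\label{lem:units}
Let $E,E'\in\Psi$ satisfy $EE'\equiv E'E\equiv I$. Then $E'AE-A\in\Psi^{-1+}$ for all $A\in\Psi^{0+}$.
\end{lemma}
\begin{proof}
Put $D_n=E'\ad_A^n(E)$, so that $D_1\equiv E'AE-A$. If $E,E'\in\Psi^N$, then $\ord D_n\le2N-n$. Also $D_{n+1}\equiv D_1D_n+[A,D_n]$. Suppose that $m=\ord D_1>-1$. By induction, $\ord(D_n-D_1^n)\le(n-1)m-1<nm$. Lemma \ref{lem:ord} now gives $nm=\ord D_n\le2N-n$, which is false for large $n$.
\end{proof}

We say that an operator has \emph{Sobolev order} $(m,\mu)$ if it is bounded from $H^{s+m,t+\mu}$ to $H^{s,t}$ for all $s,t\in\ZZ$. The next lemma is a weak form of Beals' criterion.

\begin{lemma}\label{lem:beals}
Let $E$ be an operator on $\Sw(X)$ and $N\in\ZZ$. Suppose that, for all $n\ge0$ and all $A_j\in\Psi_\cl^{m_j,\mu_j}$, the operator $\ad_{A_1}\cdots\ad_{A_n}(E)$ has Sobolev order
\[
\Big(N+\sum_j(m_j-1),\ N+\sum_j(\mu_j-1)\Big).
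\]
Then $E\in\Psi^{N+d}$. Conversely, every $E\in\Psi^N$ satisfies the hypothesis.
\end{lemma}
\begin{proof}
The converse is part of the calculus. Let $f_1,f_2\in C^\infty(X)$. If their supports are disjoint, choose $f\in C^\infty(X)$ equal to $1$ on the first and to $0$ on the second. Then $f_1Ef_2=f_1\ad_f^n(E)f_2$ for every $n$, so $f_1Ef_2$ is smoothing.

By a partition of unity, it remains to treat $E_1=f_1Ef_2$ with both supports in one chart. View $E_1$ as an operator on $\RR^d$, put $e_\xi(x)=e^{ix\cdot\xi}$, and consider its symbol $a=e_{-\xi}E_1e_\xi$. Up to a constant, $\partial_x^\gamma\partial_\xi^\delta a$ is the symbol of $C=\ad_D^\gamma\ad_x^\delta(E_1)$. By the hypothesis and Leibniz' rule, $C$ has Sobolev order $(m,\mu)=(N-|\gamma|,N-|\delta|)$. Hence
\[
\|Ce_\xi\|_{H^{-d-m,d}}\lesssim\|e_\xi\|_{H^{-d,d+\mu}}\lesssim\jp\xi^{d+\mu}.
\]
Sobolev's embedding gives $|Ce_\xi(x)|\lesssim\jp x^{d+m}\jp\xi^{d+\mu}$. Thus $a\in S^{N+d}$.
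\end{proof}

\section{Fourier integral operators associated\\ with $\SG$-canonical transformations}\label{sec:fio}

\subsection{Canonical transformations and phase functions}

\begin{definition}
An \emph{$\SG$-canonical transformation} from $X$ to $Y$ is a symplectic diffeomorphism $\chi$ between neighbourhoods of infinity in $M_X$ and $M_Y$, such that $d(\iota_Y\circ\chi)\in S^0$ and $d(\iota_X\circ\chi^{-1})\in S^0$. Two such transformations are \emph{equivalent} if $\iota_Y\circ\chi-\iota_Y\circ\chi'\in S^{-1+}$.
\end{definition}

In other words, the derivatives of $\chi$ and $\chi^{-1}$ are bounded for the $\SG$-metrics. Since $|\omega|_g\asymp\lambda$, it follows that $\lambda_Y\circ\chi\asymp\lambda_X$. No condition is placed on $\jp x$ and $\jp\xi$ separately.

Let $z=(x_0,\xi_0)\in M$, and let $h\asymp\lambda(z)^{-1}$. The \emph{rescaled coordinates} at $z$ are defined by
\[
x=x_0+\jp{x_0}x',\qquad\xi=h^{-1}\jp{x_0}^{-1}\xi' .
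\]
On a ball of fixed small radius about $z$, the metric $g$ is uniformly equivalent to the Euclidean metric of $(x',\xi')$, and $\omega=h^{-1}d\xi'\wedge dx'$. Microlocally on this ball, an element of $\Psi^k$ is $h^{-k}$ times a semiclassical pseudodifferential operator, whose symbol is bounded in $C^\infty$ independently of $z$.

Use rescaled coordinates $(x',\xi')$ at $z$ and $(y',\eta')$ at $\chi(z)$, both with $h=\lambda(z)^{-1}$. Then $\chi$ becomes a family of symplectic maps, bounded in $C^\infty$ as $z$ varies near infinity. Let $P=\partial y'/\partial x'$ and $Q=\partial y'/\partial\xi'$ at $z$. As $PQ^T$ is symmetric,
\[
(P-iQ)(P-iQ)^*=PP^T+QQ^T\gtrsim I .
\]
So the polynomial $\det(P-cQ)$, of degree at most $d$ in $c$, is bounded away from zero at $c=i$. It is then bounded away from zero at some $c\in\{0,\dots,d\}$. For this $c$, the variables $y'$ and $\theta=\xi'+cx'$ are coordinates on the graph of $\chi$, on a ball of fixed radius. There $\chi$ is generated by a real phase function
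\begin{equation}\label{eq:phase}
\Phi(y',x',\theta)=\varphi(y',\theta)-x'\cdot\theta+\tfrac c2|x'|^2,\qquad|\det\partial_{y'}\partial_\theta\varphi|\gtrsim1,
\end{equation}
where $\varphi$ is bounded in $C^\infty$ uniformly in $z$.

\subsection{The global class of operators}

\begin{definition}\label{def:fio}
Let $\chi$ be an $\SG$-canonical transformation. The class $I^k(\chi)$ consists of the operators $G\equiv\sum_\nu h_\nu^{-k}G_\nu$ of the following kind. The points $z_\nu$ lie near infinity, boundedly many in each unit ball, and $h_\nu=\lambda(z_\nu)^{-1}$. In the rescaled coordinates at $z_\nu$ and $\chi(z_\nu)$, the kernel of $G_\nu$ is
\begin{equation}\label{eq:kernel}
(2\pi h_\nu)^{-d}\int e^{i\Phi_\nu(y',x',\theta)/h_\nu}\,b_\nu(y',x',\theta)\,d\theta .
\end{equation}
Here the $\Phi_\nu$ generate $\chi$ as in \eqref{eq:phase}, with uniform bounds. The $b_\nu$ are bounded in $C^\infty$ and supported in balls of a fixed small radius about the points corresponding to $z_\nu$.

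The elements of $I(\chi)=\bigcup_kI^k(\chi)$ are the \emph{Fourier integral operators} associated with $\chi$. We call $F\in I(\chi)$ \emph{invertible} if it has an inverse in $I(\chi^{-1})$.
\end{definition}

\begin{remark}\label{rem:model}
Suppose that $\chi$ preserves the sizes of $\jp x$ and of $\jp\xi$. In the original variables, $\Phi_\nu/h_\nu$ is then a sum $\varphi_1(y,\xi)+\varphi_2(x,\xi)$ of two inhomogeneous functions which satisfy the $\SG^{1,1}$ estimates on the support of $b_\nu$. This is the form of the phase functions of composite type in \cite[Section 4]{CS13}.
\end{remark}

\begin{proposition}\label{pr:calculus}
Let $\chi$ be an $\SG$-canonical transformation.
\begin{enumerate}
\item The elements of $I^k(\chi)$ are continuous on $\Sw$ and on $\Sw'$, and their adjoints lie in $I^k(\chi^{-1})$. Composition with $\Psi^l$ on either side maps $I^k(\chi)$ to $I^{k+l}(\chi)$.
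\item If $G_j\in I^{k_j}(\chi)$ and $B\in\Psi^l(Y)$, then $G_1^*BG_2\in\Psi^{k_1+k_2+l}(X)$.
\item There is $G\in I^0(\chi)$ with $G^*G\equiv I$ and $GG^*\equiv I$. For any such $G$ and $B\in\Psi^l(Y)$, we have $\sigma(G^*BG)-\sigma(B)\circ\chi\in S^{l-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following standard facts on single operators of the form \eqref{eq:kernel}; see \cite{Dui74}, \cite[Chapter 8]{GS13} and \cite[Chapters 10--11]{Zwo12}.

(a) Modulo $O(h^\infty)$, their class does not depend on the coordinates or on the generating phase function. It is stable under composition with pseudodifferential operators, and the composition is $O(h^\infty)$ if the microsupports do not correspond under $\chi$. Adjoints have the same form, for $\chi^{-1}$.

(b) Trivialize half-densities on the graph of $\chi$ by the Liouville measure. The principal symbol is then a section, defined modulo $O(h)$, of a flat Hermitian line bundle $\mathcal L$ on the graph, and it can be prescribed. Each phase function gives a flat unitary trivialization of $\mathcal L$. The transition factors are the Maslov factors, multiplied by the quotients of the functions $e^{i\Phi/h}$ on the critical sets.

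(c) Let $G_1,G_2$ have principal symbols $s_1,s_2$, and let $B$ be pseudodifferential with principal symbol $b$. Then $G_1^*BG_2$ is pseudodifferential, with principal symbol $\overline{s_1}s_2\,(b\circ\chi)$.

These facts are proved by the inverse function theorem and stationary phase. Each estimate in them involves only finitely many derivatives of $\varphi_\nu$ and $b_\nu$, and the lower bound in \eqref{eq:phase}. They therefore hold uniformly in $\nu$. Undoing the rescaling costs only powers of $h_\nu$, so the remainders are $O(h_\nu^\infty)$ in every seminorm of the smoothing operators.

By (a) and (c), $G_\nu$ is uniformly bounded on $L^2$ and is microlocalized, on both sides, where $\lambda\asymp h_\nu^{-1}$. Thus $\|G_\nu u\|_s\lesssim h_\nu^{t-s}\|u\|_t$ for all $s,t$. Since $\sum h_\nu<\infty$, the series in Definition \ref{def:fio} converges, and sums of remainders are smoothing. This gives (1). In (2), the terms belonging to distant points $z_\nu,z_{\nu'}$ are $O((h_\nu h_{\nu'})^\infty)$ as smoothing operators. The other terms are pseudodifferential by (c), and their microsupports have bounded overlap. This proves (2), as well as the formula for the symbol in (3).

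It remains to construct $G$. On the critical sets, the functions $\Phi_\nu/h_\nu$ are local primitives of the difference of the two Liouville forms, restricted to the graph of $\chi$. So $\mathcal L$ is defined on the whole graph, which we identify with the domain of $\chi$. Its holonomy is $\exp(i\oint\vartheta)$ for a closed real $1$-form $\vartheta$, which accounts for that difference and for $\pi/2$ times the integral Maslov class \cite[Section 3.3]{Hor71}. By Lemma \ref{lem:forms}(2), we can take $\vartheta\in S^0$. Hence $\mathcal L$ has, near infinity, a unit section $s$ which equals $e^{if_\nu}$ in the trivialization given by $\Phi_\nu$, with $df_\nu=\pm\vartheta$.

Take a partition of unity $(p_\nu)$ near infinity, bounded in $S^0$ and subordinate to small balls of bounded overlap. The sections $p_\nu s$ are the principal symbols of operators $G_\nu$ with uniformly bounded amplitudes. By (c), $G_0=\sum G_\nu$ satisfies $G_0^*G_0-I\in\Psi^{-1}$ and $G_0G_0^*-I\in\Psi^{-1}$. Let $C$ be a symmetric asymptotic sum of the binomial series for $(G_0^*G_0)^{-1/2}$, and put $G=G_0C$. Then $G^*G\equiv I$. The operator $GG^*$ is elliptic, and it is idempotent modulo smoothing operators. So $GG^*\equiv I$.
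\end{proof}

\begin{proposition}\label{pr:converse}
If $F\in I(\chi)$ is invertible, then $A\mapsto FAF^{-1}$ is an isomorphism of $\Psi^0(X)$ onto $\Psi^0(Y)$. Moreover,
\begin{equation}\label{eq:egorov}
\sigma(F^{-1}BF)-\sigma(B)\circ\chi\in S^{-1+},\qquad B\in\Psi^{0+}(Y).
\end{equation}
In particular, the isomorphism determines $\chi$ up to equivalence.
\end{proposition}
\begin{proof}
Take $G$ as in Proposition \ref{pr:calculus}(3). The operators $E=G^*F$ and $E'=F^{-1}G$ belong to $\Psi(X)$, and $EE'\equiv E'E\equiv I$. We have
\[
FAF^{-1}\equiv G(EAE')G^*,\qquad F^{-1}BF\equiv E'(G^*BG)E .
\]
The first two claims now follow from Lemma \ref{lem:units} and Proposition \ref{pr:calculus}. For the last one, take $B=\Op(\iota_Y^j)$ in \eqref{eq:egorov}.
\end{proof}

\section{Isomorphisms of the operator algebras}\label{sec:main}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
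Let $\fA$ stand for one of $\Psi^0$, $\Psi^0_\cl$, $\Psi_\cl$, and let $\alpha\colon\fA(X)\to\fA(Y)$ be an isomorphism of complex algebras. Then there are an $\SG$-canonical transformation $\chi$ from $X$ to $Y$ and an invertible Fourier integral operator $F\in I(\chi)$ such that
\[
\alpha(A)=FAF^{-1},\qquad A\in\fA(X).
\]
The operator $F$ is unique up to a constant factor, and $\chi$ is unique up to equivalence.
\end{theorem}

The proof occupies this section, in which $\alpha$ is fixed. Every statement proved for $\alpha$ also holds for $\alpha^{-1}$.

\subsection{The order is determined by the algebra}

\begin{lemma}\label{lem:spatial}
There is a linear homeomorphism $F\colon\Sw(X)\to\Sw(Y)$, unique up to a factor, such that $\alpha(A)=FAF^{-1}$. It extends to a homeomorphism $\Sw'(X)\to\Sw'(Y)$. For some integer $N$,
\begin{equation}\label{eq:Fbounds}
\|u\|_{-N}\lesssim\|Fu\|_0\lesssim\|u\|_N,
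\end{equation}
and the same holds for $F^{-1}$.
\end{lemma}
\begin{proof}
For $u,v\in\Sw$, the operator $u\otimes v\colon w\mapsto(w,v)u$ belongs to $\fA$. The nonzero idempotents $P$ with $P\fA P=\CC P$ are exactly the idempotents of this form, since $P(u\otimes v)P=Pu\otimes P^*v$. So $\alpha$ maps one such idempotent $u_0\otimes v_0$ to another one, $u_1\otimes v_1$. It also maps the left and right ideals generated by the first onto those generated by the second. Hence
\[
\alpha(u\otimes v_0)=Fu\otimes v_1,\qquad\alpha(u_0\otimes v)=u_1\otimes F'v
\]
define linear bijections $F,F'\colon\Sw(X)\to\Sw(Y)$. Multiplicativity gives $FA=\alpha(A)F$ and $(Fu,F'v)=(u,v)$. By the last identity and the closed graph theorem, $F$, $F'$ and their inverses are continuous. The extension to $\Sw'$ and \eqref{eq:Fbounds} follow by duality. Finally, an operator which commutes with all $u\otimes v$ is a scalar.
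\end{proof}

From now on we write $\alpha(A)=FAF^{-1}$ for any operator $A$ on $\Sw(X)$. Clearly $\alpha(\Psi^{-\infty})=\Psi^{-\infty}$.

\begin{lemma}\label{lem:classical}
Let $\fA$ be $\Psi^0_\cl$ or $\Psi_\cl$. There is a homeomorphism $\overline\chi\colon W_X\to W_Y$ such that $\sigma(\alpha(A))\circ\overline\chi=\sigma(A)$ on $W_X$, for all $A\in\Psi^0_\cl(X)$. Moreover, one of the following holds:
\begin{enumerate}
\item $\overline\chi$ preserves the two faces, and $\alpha(\Psi_\cl^{m,\mu})=\Psi_\cl^{m,\mu}$ for all $m,\mu\in\ZZ$;
\item $\overline\chi$ exchanges the two faces, and $\alpha(\Psi_\cl^{m,\mu})=\Psi_\cl^{\mu,m}$ for all $m,\mu\in\ZZ$.
\end{enumerate}
If $X$ is closed, then so is $Y$, and (1) holds.
\end{lemma}
\begin{proof}
We first show that $\alpha(\Psi^0_\cl)=\Psi^0_\cl$ also when $\fA=\Psi_\cl$. The map $\alpha$ is continuous from the Fr\'echet space $\Psi^0_\cl(X)$ to the operators on $\Sw(Y)$, with the weak topology. Its image lies in the union of the Fr\'echet spaces $\Psi^k_\cl(Y)$. By Grothendieck's factorization theorem \cite[Theorem 24.33]{MV97}, the image lies in one of them. For $A\in\Psi^0_\cl$ we thus have $n\ord\alpha(A)=\ord\alpha(A^n)\le k$ for all $n$. So $\ord\alpha(A)\le0$, which for a classical operator means $\alpha(A)\in\Psi^0_\cl$.

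An operator $A\in\Psi^0_\cl$ lies in $\Psi^{-1}_\cl$ if and only if $\sigma(A)$ vanishes on $W$. This holds if and only if $A-c$ is invertible in $\Psi^0_\cl/\Psi^{-\infty}$ for all $c\ne0$. Hence $\alpha$ induces an isomorphism of the quotients $\Psi^0_\cl/\Psi^{-1}_\cl=C^\infty(\overline M)|_W$. The maximal ideals $\mathfrak m$ of this algebra are the points of $W$. We obtain the homeomorphism $\overline\chi$, and in particular $\dim X=\dim Y$.

The dimension of $\mathfrak m/\mathfrak m^2$ is $2d$ at the corner and $2d-1$ elsewhere. So $\overline\chi$ maps the corner onto the corner, and the components of the faces onto components of the faces. If there is no corner, both manifolds are closed. Otherwise, join two components when they meet. This gives a connected bipartite graph, whose two classes consist of the components of type $e$ and of type $\psi$. Therefore $\overline\chi$ either preserves or exchanges the types.

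Consider the first case; the second is the same. The ideal $\Psi_\cl^{-1,0}=\Psi^0_\cl\Lambda_e^{-1}$ consists of the operators whose symbols vanish on the $e$-face, so $\alpha$ preserves it. Hence $\Lambda_{e,Y}^{-1}=B\,\alpha(\Lambda_{e,X}^{-1})$ for some $B\in\Psi^0_\cl(Y)$, and
\begin{equation}\label{eq:generator}
\alpha(\Lambda_{e,X})=\Lambda_{e,Y}B\in\Psi_\cl^{1,0}(Y).
\end{equation}
The same applies to $\Lambda_\psi$. Since $\Psi^{m,\mu}_\cl=\Psi_\cl^0\Lambda_e^m\Lambda_\psi^\mu$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:order}
For each of the three algebras, $\alpha$ maps $\Psi(X)$ onto $\Psi(Y)$, and $\ord\alpha(A)=\ord A$ for all $A\in\Psi(X)$.
\end{lemma}
\begin{proof}
It suffices to find $C$ such that $\alpha(\Psi^k)\subset\Psi^{k+C}$ for all $k\in\ZZ$. Indeed, Lemma \ref{lem:ord} then gives $n\ord\alpha(A)\le n\ord A+C+1$ for all $n$, and we can exchange the roles of $X$ and $Y$.

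Let $\fA=\Psi^0$. We claim that $\Psi^{-1}$ is the left ideal generated by the commutators and by $\Psi^{-\infty}$. Put $C_{jl}=[\Op(e^{i\iota^j}),\Op(e^{i\iota^l})]$. By \eqref{eq:calc} and the nondegeneracy of $\omega$, the operator $\sum C_{jl}^*C_{jl}$ is elliptic in $\Psi^{-2}$. If $D$ is a parametrix and $B\in\Psi^{-1}$, then $B\equiv\sum(BDC_{jl}^*)C_{jl}$, which proves the claim. So $\alpha$ preserves $\Psi^{-1}=\Psi^0\Lambda^{-1}$. As in \eqref{eq:generator}, we get $\alpha(\Lambda)\in\Psi^1$. Thus we can take $C=0$.

Now let $\fA$ be classical. In case (2) of Lemma \ref{lem:classical}, write the two indices on $Y$ in the opposite order. For $B=\Lambda_e^s\Lambda_\psi^t$ on $Y$, we have
\[
\|BFu\|_0=\|F\alpha^{-1}(B)u\|_0\lesssim\|\alpha^{-1}(B)u\|_N .
\]
So $F$ has Sobolev order $(N,N)$, and the same is true of $F^{-1}$. If $E\in\Psi^k(X)$, the iterated commutators of $\alpha(E)$ with classical operators are the images under $\alpha$ of iterated commutators of $E$ with classical operators of the same orders. Lemma \ref{lem:beals} gives $\alpha(E)\in\Psi^{k+2N+d}(Y)$.
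\end{proof}

\subsection{Adjoints are preserved to leading order}
The next lemma is the step which excludes complex canonical transformations.

\begin{lemma}\label{lem:real}
If $A\in\Psi^{0+}(X)$ is symmetric, then $\alpha(A)-\alpha(A)^*\in\Psi^{-1+}(Y)$.
\end{lemma}
\begin{proof}
Write $\alpha(A)=B_1+iB_2$ with $B_1,B_2$ symmetric. Put $Q=\alpha^{-1}(B_2)$, $q=\sigma(Q)$ and $m=\ord Q=\ord B_2\le0$. Suppose that $m>-1$, and set
\[
\gamma=(1+m)/4\in(0,1/4],\qquad\varepsilon=\gamma/4 .
\]
By Lemma \ref{lem:ord}, $|q(z)|\ge\lambda(z)^{m-\varepsilon}$ along a sequence of points $z$ tending to infinity. We write $\lambda=\lambda(z)$. All estimates below are uniform in $z$ and in $0\le t\le\lambda^{1-2\gamma}$.

We first construct a wave packet which stays near $z$. Work in the rescaled coordinates at $z$, with $h=\lambda^{-1}$. We use the semiclassical calculus of symbols which lose a factor $\lambda^\gamma$ per derivative; it is available because $\gamma<1/2$, see \cite[Chapter 4]{Zwo12}. Fix cut-off functions $k_0,k_1,\dots$, supported in the unit ball of $\RR^{2d}$, with $k_0=1$ near $0$ and $k_{j+1}=1$ near the support of $k_j$. Fix a further cut-off function $k$, equal to $1$ near the closed unit ball. Let $K_j$ and $K$ quantize these functions, centred at $z$ and shrunk to the scale $\lambda^{-\gamma}$.

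Let $\widetilde A$ be a bounded self-adjoint operator, obtained by cutting $A$ off on both sides, which agrees with $A$ microlocally on a ball of fixed radius about $z$. Let $w_0$ be a normalized coherent state at $z$, and put $w(t)=e^{it\widetilde A}w_0$. In $L^2$ we have
\[
(I-K_j)w_0=O(\lambda^{-\infty}),\quad[\widetilde A,K_{j+1}]=O(\lambda^{\varepsilon+\gamma-1}),\quad[\widetilde A,K_{j+1}]K_j=O(\lambda^{-\infty}).
\]
Duhamel's formula therefore gives
\[
\sup_t\|(I-K_{j+1})w\|_0\lesssim\lambda^{\varepsilon-\gamma}\sup_t\|(I-K_j)w\|_0+O(\lambda^{-\infty}).
\]
Hence $\|(I-K_j)w\|_0\lesssim\lambda^{-j(\gamma-\varepsilon)}$ for every $j$. It follows that $u(t)=Kw(t)$ satisfies
\begin{equation}\label{eq:packet}
\|u\|_0\asymp1,\qquad\|u\|_s\lesssim\lambda^s,\qquad\partial_tu-iAu=O(\lambda^{-\infty})\ \text{ in }\Sw(X).
\end{equation}
On the microsupport of $K$, the full symbol of $Q-q(z)$ is $O(\lambda^{m+\varepsilon-\gamma})$, and its derivatives are $O(\lambda^{m+\varepsilon})$. So, for every $n$,
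\begin{equation}\label{eq:powers}
\|(Q-q(z))^nu\|_N\lesssim\lambda^{N+n(m+\varepsilon-\gamma)}.
\end{equation}

Now put $v(t)=Fu(t)$. By \eqref{eq:Fbounds}, \eqref{eq:packet} and $\|u\|_0^2\lesssim\|u\|_N\|u\|_{-N}$,
\begin{equation}\label{eq:poly}
\lambda^{-N}\lesssim\|v\|_0\lesssim\lambda^N .
\end{equation}
With $C=B_2-q(z)$, the estimate \eqref{eq:powers} gives $\|C^nv\|_0\lesssim\lambda^{2N+n(m-3\varepsilon)}\|v\|_0$. The operator $C$ commutes with $C^*$ on $\Sw(Y)$, so that
\[
\|Cf\|_0^2\le\|C^*Cf\|_0\|f\|_0=\|C^2f\|_0\|f\|_0,\qquad f\in\Sw(Y).
\]
Thus $n\mapsto\|C^nv\|_0$ is logarithmically convex. Taking $n\ge2N/\varepsilon$, we obtain
\[
\frac{\|Cv\|_0}{\|v\|_0}\le\Big(\frac{\|C^nv\|_0}{\|v\|_0}\Big)^{1/n}\lesssim\lambda^{m-2\varepsilon}\le\lambda^{-\varepsilon}|q(z)| .
\]
The real function $r(t)=(B_2v,v)/\|v\|_0^2$ therefore equals $q(z)(1+O(\lambda^{-\varepsilon}))$. For large $\lambda$ it has constant sign, and $|r|\ge\lambda^{m-\varepsilon}/2$.

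On the other hand, \eqref{eq:packet} gives $\partial_tv=i\alpha(A)v+O(\lambda^{-\infty})$, and so
\[
\partial_t\log\|v\|_0=-r(t)+O(\lambda^{-\infty}).
\]
Over our time interval, $\log\|v\|_0$ thus changes by at least a constant times $\lambda^{1-2\gamma+m-\varepsilon}=\lambda^{2\gamma-\varepsilon}$. This contradicts \eqref{eq:poly}.
\end{proof}

\subsection{Construction of the canonical transformation}

\begin{proposition}\label{pr:chi}
There is an $\SG$-canonical transformation $\chi$ from $X$ to $Y$ such that $\sigma(\alpha^{-1}(B))-\sigma(B)\circ\chi\in S^{-1+}$ for all $B\in\Psi^{0+}(Y)$.
\end{proposition}

\begin{proof}
Put $T=\sigma\circ\alpha^{-1}\circ\Op$, so that $T1=1$. By Lemma \ref{lem:order} and the closed graph theorem, $T$ maps $S^m(Y)$ continuously to $S^{m+\varepsilon}(X)$ for every $\varepsilon>0$. By \eqref{eq:calc}, for $b\in S^{m+}$ and $b'\in S^{m'+}$,
\begin{equation}\label{eq:T}
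\begin{aligned}
T(bb')-Tb\,Tb'&\in S^{(m+m'-1)+},\\
T\{b,b'\}-\{Tb,Tb'\}&\in S^{(m+m'-2)+}.
\end{aligned}
\end{equation}
For fixed $b'$, these estimates are uniform when $b$ varies in a bounded subset of $S^m$, again by the closed graph theorem. Write $\iota=\iota_Y$, and define
\[
\zeta=\operatorname{Re}T\iota\colon M_X\to\RR^L .
\]
Then $\zeta\in S^{0+}$, and $T\iota-\zeta\in S^{-1+}$ by Lemma \ref{lem:real}.

\emph{Step 1: $T$ is induced by a map.} Let $f\in C^\infty(\RR^L)$ be bounded together with all its derivatives. For $w\in\RR^L$, Taylor's formula gives
\[
f\circ\iota=f(w)+\sum_jf_{j,w}\cdot(\iota^j-w^j),\qquad f_{j,w}=\int_0^1(\partial_jf)(w+\tau(\iota-w))\,d\tau .
\]
The symbols $f_{j,w}$ are bounded in $S^0$, uniformly in $w$. Apply $T$, evaluate at $z\in M_X$, and choose $w=\zeta(z)$. By \eqref{eq:T},
\begin{equation}\label{eq:eval}
T(f\circ\iota)=f\circ\zeta+O(\lambda^{-1+\varepsilon})\qquad\text{for all }\varepsilon>0 .
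\end{equation}
First let $f$ vanish on $\iota(M_Y)$ and equal $1$ outside a thin tubular neighbourhood. Then \eqref{eq:eval} shows that, near infinity, $\zeta$ takes its values in this neighbourhood. We can thus define there
\[
\chi_0=\iota^{-1}\circ\pi\circ\zeta .
\]
Its derivatives are $O(\lambda^\varepsilon)$ for all $\varepsilon>0$. Next let $b\in S^0(Y)$, and take $f=b\circ\iota^{-1}\circ\pi$ near $\iota(M_Y)$. By \eqref{eq:eval} and Lemma \ref{lem:interp}, we get $Tb-b\circ\chi_0\in S^{-1+}$.

\emph{Step 2: symbols of any order.} Let $c=\lambda_Y^{-1/n}$, with $n$ large. We have $Tc\in S^{(-1/n)+}$ and $T(c^{-1})\in S^{(1/n)+}$, and the product of these two symbols is $1$ modulo $S^{-1+}$. By Step 1, it follows that $\lambda_Y\circ\chi_0=\lambda_X^{1+o(1)}$, and that
\[
T(c^j)=(c\circ\chi_0)^j\big(1+O(\lambda^{-1+2/n})\big),\qquad j\in\ZZ .
\]
Any $b\in S^{m+}$ can be written as $b_0c^j$, with $b_0\in S^0$ and $m<-j/n\le m+1/n$. Hence $Tb-b\circ\chi_0=O(\lambda^{m-1+4/n})$. Since $n$ is arbitrary, Lemma \ref{lem:interp} gives
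\begin{equation}\label{eq:Tchi}
Tb-b\circ\chi_0\in S^{(m-1)+},\qquad b\in S^{m+}(Y),\quad m\in\RR .
\end{equation}

\emph{Step 3: $d(\iota\circ\chi_0)\in S^0$.} If $\fA=\Psi^0$, then $T(e^{i\iota^j})\in S^0$. By \eqref{eq:Tchi}, $e^{i\iota^j\circ\chi_0}\in S^0$, and the claim follows.

If $\fA$ is classical, it suffices by \eqref{eq:Tchi} to show that $d(T\iota)\in S^0$. For the components of $\iota_0$, this follows from Lemma \ref{lem:classical}. Let $\rho$ be $\rho_e$ or $\rho_\psi$, and let $P=\Op(\rho)$, with parametrix $P'$. By Lemma \ref{lem:classical}, $\alpha^{-1}(P)$ is classical and elliptic. So its symbol $p$ satisfies $dp/p\in S^0$ near infinity. For every $B\in\Psi^{0+}(Y)$, the calculus gives
\[
P'[B,P]-[B,\Op(\log\rho)]\in\Psi^{-2+}.
\]
Choose $B=\alpha(\Op(a))$ with $a\in S^0(X)$, apply $\alpha^{-1}$, and take symbols. We find $\{a,p\}/p-\{a,T\log\rho\}\in S^{-2+}$. With $a=e^{i\iota_X^j}$, this yields
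\begin{equation}\label{eq:logrho}
d(T\log\rho)-dp/p\in S^{-1+},
\end{equation}
and the claim follows.

\emph{Step 4: $\chi_0$ is a diffeomorphism near infinity.} Let $T'$ and $\chi_0'$ be constructed in the same way from $\alpha$. We have $T'T\iota-\iota\in S^{-1+}$. Using \eqref{eq:Tchi} for $T$ and for $T'$, we get $\iota\circ\chi_0\circ\chi_0'-\iota\in S^{-1+}$. Thus $\chi_0\circ\chi_0'$ tends to the identity at infinity, with all derivatives, and so does $\chi'_0\circ\chi_0$. In particular, $\dim X=\dim Y$.

By bounded geometry and the inverse function theorem, both compositions are injective near infinity, and they map neighbourhoods of infinity onto neighbourhoods of infinity. Hence $\chi_0$ is a diffeomorphism between such neighbourhoods. Since $d\chi_0'$ is bounded, so is $(d\chi_0)^{-1}$. It follows that $d(\iota_X\circ\chi_0^{-1})\in S^0$.

\emph{Step 5: correction to a symplectic map.} By \eqref{eq:T} and \eqref{eq:Tchi}, we have
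\[
\{b\circ\chi_0,b'\circ\chi_0\}-\{b,b'\}\circ\chi_0\in S^{-2+},\qquad b,b'\in S^0(Y).
\]
Taking $b$ and $b'$ among the $e^{i\iota^j}$, we obtain $\chi_0^*(\omega_Y^{-1})-\omega_X^{-1}\in S^{-2+}$. Inverting these tensors gives
\[
\eta=\chi_0^*\omega_Y-\omega_X\in S^{0+}.
\]
Both symplectic forms are exact. So Lemma \ref{lem:forms}(1) gives $\eta=d\vartheta$, with $\vartheta\in S^{0+}$.

Near infinity, the forms $\omega_t=\omega_X+t\eta$, $0\le t\le1$, have inverses in $S^{-1}$. The vector fields defined by $i_{V_t}\omega_t=-\vartheta$ therefore lie in $S^{-1+}$. Their flow $\phi_t$ exists near infinity, and $\iota_X\circ\phi_t^{\pm1}-\iota_X\in S^{-1+}$. As $\frac d{dt}\phi_t^*\omega_t=0$, the map $\chi=\chi_0\circ\phi_1$ is an $\SG$-canonical transformation. Finally, $b\circ\chi-b\circ\chi_0\in S^{-1+}$ for $b\in S^{0+}$, so the proposition follows from \eqref{eq:Tchi}.
\end{proof}

\subsection{Identification of the intertwining operator}

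\begin{lemma}\label{lem:pseudo}
Let $E,E'$ be continuous on $\Sw(X)$ and on $\Sw'(X)$, with $EE'\equiv E'E\equiv I$. Suppose that $\beta(A)=E'AE$ belongs to $\Psi$ for all $A\in\Psi$, and that $\beta(A)-A\in\Psi^{-1+}$ for all $A\in\Psi^0$. Then $E\in\Psi$.
\end{lemma}
\begin{proof}
We compute modulo smoothing operators, so that $\beta$ is a unital homomorphism. Let $n\ge3$, and let $P_1,P_2$ be elliptic of orders $(-1/n,0)$ and $(0,-1/n)$. The set $\mathcal G=I+\Psi^{-1+2/n}$ is a group, normalized by $P_1$ and $P_2$. By hypothesis, $\beta(P_l)\in P_l\mathcal G$. Hence $\beta(P_l^j)\in P_l^j\mathcal G$ for all $j\in\ZZ$.

For $m,\mu\in\ZZ$, every $A\in\Psi^{m,\mu}$ has the form $A_0P_1^{-nm}P_2^{-n\mu}$ with $A_0\in\Psi^0$. As $n$ is arbitrary, we conclude that
\begin{equation}\label{eq:beta}
\beta(A)-A\in\Psi^{m-1+\varepsilon,\,\mu-1+\varepsilon}\qquad\text{for all }\varepsilon>0 .
\end{equation}
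For some integer $N'$ we have $\|Eu\|_0\lesssim\|u\|_{N'}$. The relation $AE\equiv E\beta(A)$, with $A=\Lambda_e^s\Lambda_\psi^t$, then shows that $E$ has Sobolev order $(N',N')$.

Furthermore, for $D\in\Psi$,
\[
[A,ED]\equiv E\big((\beta(A)-A)D+[A,D]\big).
\]
By \eqref{eq:beta} and induction, each iterated commutator of $E$ with operators $A_j\in\Psi_\cl^{m_j,\mu_j}$ has the form $ED$, with $D$ of order $(\sum(m_j-1)+\varepsilon,\sum(\mu_j-1)+\varepsilon)$ for all $\varepsilon>0$. So Lemma \ref{lem:beals} applies, with $N'+1$ in place of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $F$ from Lemma \ref{lem:spatial}, $\chi$ from Proposition \ref{pr:chi}, and $G\in I^0(\chi)$ from Proposition \ref{pr:calculus}(3). Put $E=G^*F$ and $E'=F^{-1}G$. By Lemma \ref{lem:order} and Proposition \ref{pr:calculus}, the map
\[
\beta(A)=E'AE=\alpha^{-1}(GAG^*)
\]
induces an automorphism of $\Psi(X)/\Psi^{-\infty}$ which preserves $\ord$. For $A\in\Psi^0$, we have, modulo $S^{-1+}$,
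\[
\sigma(\beta(A))=\sigma(GAG^*)\circ\chi=\sigma(A).
\]
Hence $\beta(A)-A\in\Psi^{-1+}$. Applying $\beta^{-1}$, we get $A-\beta^{-1}(A)\in\Psi^{-1+}$ as well. By Lemma \ref{lem:pseudo}, both $E$ and $E'$ belong to $\Psi(X)$. Therefore
\[
F\equiv GE\in I(\chi),\qquad F^{-1}\equiv E'G^*\in I(\chi^{-1}).
\]
The uniqueness statements are contained in Lemma \ref{lem:spatial} and Proposition \ref{pr:converse}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Classification of the algebras and of their isomorphisms}

\begin{corollary}\label{cor:class}
The algebras $\Psi^0(X)$ and $\Psi^0(Y)$ are isomorphic if and only if, for some $\SG$-canonical transformation $\chi$, the class $I(\chi)$ contains an operator of index zero with a parametrix in $I(\chi^{-1})$. Two isomorphisms have equivalent canonical transformations if and only if they differ by conjugation with an invertible element of the algebra $\Psi(X)$.
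\end{corollary}
\begin{proof}
The condition in the first statement is necessary by Theorem \ref{thm:main}. Conversely, let $F_0$ be such an operator. It is Fredholm, and the kernels of $F_0$ and $F_0^*$ lie in $\Sw$ and have the same dimension. Adding a smoothing operator of finite rank makes $F_0$ bijective. The inverse then differs from the parametrix by a smoothing operator, and Proposition \ref{pr:converse} applies.

Let $F_1$ and $F_2$ induce two isomorphisms with equivalent canonical transformations. By \eqref{eq:egorov}, Lemma \ref{lem:pseudo} applies to $F_2^{-1}F_1$ and to its inverse, so both belong to $\Psi(X)$. The converse follows from Lemma \ref{lem:units} and \eqref{eq:egorov}.
\end{proof}

\subsection{Classical algebras and the global wave front set}
For $u\in\Sw'(X)$, the global wave front set $\WF(u)\subset W_X$ is the common zero set of the symbols of all $A\in\Psi_\cl^0$ with $Au\in\Sw$. On $\RR^d$, it is the set studied in \cite{CS13}.

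\begin{theorem}\label{thm:classical}
Let $\fA$ be $\Psi^0_\cl$ or $\Psi_\cl$, and let $\alpha$, $F$ and $\chi$ be as in Theorem \ref{thm:main}. Then $\chi$ extends continuously to a homeomorphism $\overline\chi\colon W_X\to W_Y$, and
\[
\WF(Fu)=\overline\chi(\WF(u)),\qquad u\in\Sw'(X).
\]
Moreover, one of the following holds.
\begin{enumerate}
\item The isomorphism preserves the order $(m,\mu)$, and $\chi$ preserves the sizes of $\jp x$ and of $\jp\xi$.
\item The isomorphism exchanges $m$ and $\mu$, and $\chi$ exchanges the sizes of $\jp x$ and $\jp\xi$. In this case $X$ and $Y$ are contractible, and their boundaries are homotopy spheres.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\overline\chi$ be the map of Lemma \ref{lem:classical}. Formula \eqref{eq:egorov}, applied to the components of $\iota_0$, shows that it is the boundary value of $\chi$. The statement on wave front sets follows from $FAu=\alpha(A)Fu$. The alternative for the orders is that of Lemma \ref{lem:classical}. By \eqref{eq:logrho} and Lemma \ref{lem:forms}(3), the function $\log(\rho\circ\chi)-\log|p|$ is bounded near infinity. This gives the statements on the sizes.

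Assume that we are in case (2). If $d=1$, both manifolds are intervals, so let $d\ge2$. The $\psi$-face $\Sigma$ of $X$ is a bundle of $(d-1)$-spheres over $X$. It is homeomorphic to the $e$-face of $Y$, and hence homotopy equivalent to the $(d-1)$-manifold $\partial Y$. Let $\mathcal M$ be any local system on $X$, and let $\mathcal M'$ be its twist by the orientation system of the sphere bundle. The Gysin sequence contains
\[
H^{j+d-1}(\Sigma;\mathcal M')\longrightarrow H^j(X;\mathcal M)\longrightarrow H^{j+d}(X;\mathcal M').
\]
For $j\ge1$, both outer groups vanish for reasons of dimension. So $X$ has no cohomology in positive degrees, with any local coefficients. It is therefore simply connected and acyclic, hence contractible. Then $\partial Y\simeq\Sigma$ is a homotopy sphere. The same argument applies with $X$ and $Y$ exchanged.
\end{proof}

Case (2) is realized by the Fourier transform on $\RR^d$. In case (1), Remark \ref{rem:model} applies to $F$. For closed manifolds, we obtain the Duistermaat--Singer theorem without its hypothesis on the order.

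\begin{corollary}
Let $X$ and $Y$ be closed. Every algebra isomorphism $\Psi_\cl(X)\to\Psi_\cl(Y)$ or $\Psi^0_\cl(X)\to\Psi^0_\cl(Y)$ preserves the order, and is conjugation by an invertible classical Fourier integral operator.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:classical}, the isomorphism is, or extends to, an order-preserving isomorphism of the algebras $\Psi_\cl$. For such isomorphisms the conclusion is the theorem of Duistermaat and Singer, in the form given in \cite[Theorem 3.1]{MM17}.
\end{proof}

\begin{remark}
The restriction to scalar operators is needed here. On $2\times2$ systems, conjugation by $\operatorname{diag}(I,\Lambda)$ does not preserve the order.
\end{remark}

\subsection{An automorphism which does not preserve the order}
For general symbols, the alternative in Theorem \ref{thm:classical} fails.

\begin{theorem}
For every $d\ge1$, there is an automorphism of $\Psi^0(\RR^d)$ which maps $\jp D^{-1}$ to an operator belonging neither to $\Psi^{0,-1}$ nor to $\Psi^{-1,0}$.
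\end{theorem}
\begin{proof}
Put $s=\log|x|$ and $t=\log|\xi|$. Let $k\in C_c^\infty(-\frac12,\frac12)$ be even and equal to $\frac18$ on $[-\frac13,\frac13]$. Let $f(s,t)$ be the function
\[
(s+t)\,k\Big(\frac{s-t}{s+t}\Big),
\]
multiplied by a function of $s+t$ which vanishes for $s+t\le4$ and equals $1$ for $s+t\ge5$. Then $f$ is symmetric, it is supported where $s,t\ge1$, and its derivatives of positive order are bounded.

Consider the Hamiltonian $H=(x\cdot\xi)f(s,t)$. Write $\hat x=x/|x|$, $\hat\xi=\xi/|\xi|$ and $c=\hat x\cdot\hat\xi$. Hamilton's equations become
\begin{align*}
\dot s&=f+c^2f_t,&\dot{\hat x}&=cf_t\,(\hat\xi-c\hat x),\\
\dot t&=-f-c^2f_s,&\dot{\hat\xi}&=-cf_s\,(\hat x-c\hat\xi).
\end{align*}
The right-hand sides are unbounded, but their derivatives of positive order in $(s,t,\hat x,\hat\xi)$ are bounded. On the support of $f$, the metric $g$ is equivalent to the product metric in these variables. So the flow $\chi_\tau$ is complete and consists of $\SG$-canonical transformations.

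Start at $|x|=|\xi|=R$, with $R$ large. As long as $|s-t|\le(s+t)/3$, the sum $s+t$ is constant, and $\dot s=\frac14\log R+O(1)$. This condition persists for $0\le\tau\le1$. Hence $\chi_1$ maps our point to one with $|x|\asymp R^{5/4}$ and $|\xi|\asymp R^{3/4}$.

We now quantize $\chi_1$ by an operator of index zero. Take $G\in I^0(\chi_{1/2})$ as in Proposition \ref{pr:calculus}(3). Conjugation with the unitary Fourier transform $\cF$ preserves $\Psi^0$, and acts on Weyl symbols through $J(x,\xi)=(\xi,-x)$. Since $H\circ J=-H$, we have $J\circ\chi_{-1/2}\circ J^{-1}=\chi_{1/2}$. The operator
\[
F_0=G\,\cF\,G^*\cF^{-1}
\]
is unitary modulo smoothing operators, and its index is zero. As in Corollary \ref{cor:class}, there is a bijective operator $F\equiv F_0$ with $F^{-1}\equiv F_0^*$.

By Proposition \ref{pr:calculus}, $B\mapsto F^{-1}BF$ is an automorphism of $\Psi^0(\RR^d)$, and $\sigma(F^{-1}BF)-\sigma(B)\circ\chi_1\in S^{-1}$. For $B=\jp D^{-1}$, the symbol of $F^{-1}BF$ therefore has size $R^{-3/4}$ at $|x|=|\xi|=R$. A symbol in $\SG^{0,-1}$ or in $\SG^{-1,0}$ is $O(R^{-1})$ there.
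\end{proof}

\end{document}
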